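\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tb}{tb}
\numberwithin{equation}{section}

\title[Embedding contact $3$--manifolds by surgery]{Embedding contact $3$--manifolds by surgery inside a contact $5$--manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Etnyre and Lekili that a single Stein fillable contact structure on the twisted $S^3$--bundle over $S^2$ contains every contact $3$--manifold. The proof carries out a contact surgery diagram inside the $5$--manifold, with each surgery performed by a commutator of two explicit contactomorphisms. The method also applies to $S^2\times S^3$.
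\end{abstract}

\maketitle

\section{Introduction}

How complicated must a manifold be in order to contain all $3$--manifolds? For smooth oriented ones $S^5$ is enough, by a theorem of Hirsch \cite{Hirsch}. We are interested in the same question for \emph{contact embeddings} $e\colon(M,\xi)\to(W,\eta)$, those that pull a contact form for $\eta$ back to one for $\xi$. (Contact structures are co-oriented throughout, and the $3$--manifolds to be embedded are closed and connected.)

Gromov \cite{Gromov} showed that the standard $S^7$ contains all contact $3$--manifolds. The standard $S^5$ does not, since Kasuya \cite{Kasuya} found that $c_1(\xi)$ must vanish for such an embedding to exist. Many examples that do embed were constructed by Etnyre and Furukawa \cite{EF}. A little topology in the target removes the obstruction altogether.

\begin{theorem}[Etnyre--Lekili 2017, \cite{EL}]\label{main}
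The twisted $S^3$--bundle over $S^2$ carries a Stein fillable contact structure in which every contact $3$--manifold has a contact embedding.
\end{theorem}

The original proof combines Giroux's open books, the Humphries generators of the mapping class group, and a symplectic Lefschetz fibration for each genus. It then needs Stein handle calculus to identify the target and to see that it does not depend on the genus. Later work on codimension two embeddings \cite{PP,Lazarev} led to a general existence $h$--principle, due to Casals, Pancholi and Presas \cite{CPP} and to Honda and Huang \cite{HH}. This reduces such questions to topology, but its proofs are much longer.

Our proof of Theorem~\ref{main} uses none of these tools. We deduce it from the following statement, in which the target enters only through one Chern number.

\begin{theorem}\label{general}
Let $(W,\eta)$ be a connected contact $5$--manifold and $a\colon S^2\to W$ a smooth map with $\langle c_1(\eta),a\rangle=n$. Suppose $(M,\xi)$ is obtained from $(S^3,\xi_{std})$ by contact $(\pm1)$--surgery on a Legendrian link whose rotation numbers are all multiples of $n$. Then $(M,\xi)$ has a contact embedding in $(W,\eta)$ with trivial normal bundle.
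\end{theorem}

Ding and Geiges showed that every contact $3$--manifold has a surgery diagram, so Theorem~\ref{main} amounts to the case $n=\pm1$. To prove Theorem~\ref{general} we place $S^3$ in a Darboux ball of $W$ and make each component of the link the equator of a Legendrian $2$--sphere. This needs only the classical theory of Legendrian immersions, because surfaces in a $5$--manifold are generically embedded and disjoint. We then do each surgery by a formula, in a neighborhood of the corresponding sphere. Unlike the embeddings of \cite{EL}, ours are not claimed to respect open books.

The idea behind the formula is not new. The Dehn twist of $T^*S^2$ restricts to a Dehn twist of $T^*S^1$, and it can be cancelled after $T^*S^1$ has been pushed off the zero section. Saha \cite{Saha} used this to embed certain open books in standard spheres, following examples of Casals and Murphy \cite{CM}, and Lemma~\ref{local} is a local form of his argument. Surgery on a contact manifold that induces surgery on a submanifold appears in \cite{CMP,TA}, and for related surgeries on contact submanifolds see \cite{Avdek,CPP,Lazarev}. What we add is that the local move can be applied to an arbitrary surgery diagram, inside a fixed $W$.

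The case $n=2$ recovers the other embedding theorem of \cite{EL}, on overtwisted structures. It also gives the fillable structure asked for in \cite[Question~1.6]{EL}.

\begin{theorem}\label{product}
All contact $3$--manifolds embed with trivial normal bundle in $(S^2\times S^3,\eta)$ if and only if $c_1(\eta)$ is twice a generator. Among these structures $\eta$ there is a Stein fillable one and, up to contactomorphism, exactly one overtwisted one.
\end{theorem}

Section~\ref{background} states the standard results we use, and Section~\ref{embeddings} proves Theorems~\ref{general} and~\ref{main}. Section~\ref{last} is needed only for Theorem~\ref{product}.

\section{Contact surgery and Legendrian surfaces}\label{background}

Here we fix a definition of contact surgery and then collect three textbook facts about Legendrian surfaces.

\subsection{Contact surgery}
Let $J=J^1S^1$, with coordinates $(\theta,y,z)$ and the tight contact structure $\ker(dz-y\,d\theta)$. A Legendrian knot has a \emph{standard neighborhood} contactomorphic to $N_R=\{y^2+z^2\le R^2\}\subset J$. On $\partial N_R$ the meridian $\mu$ is a curve of constant $\theta$, and the contact longitude $\lambda$ is a curve of constant $(y,z)$. \emph{Contact $(\pm1)$--surgery} replaces $N_R$ by a tight solid torus whose meridian is glued to $\mu\pm\lambda$. Up to contactomorphism the result depends only on the knot and the sign \cite{DG01}.

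\begin{theorem}[Ding--Geiges 2004, \cite{DG04}]\label{DG}
Every closed connected contact $3$--manifold is obtained from $(S^3,\xi_{std})$ by contact $(\pm1)$--surgery on a Legendrian link.
\end{theorem}

\subsection{Legendrian surfaces}\label{surfaces}
Let $(V,\eta)$ be a contact $5$--manifold, possibly open. Let $f\colon D\to V$ be a map of a $2$--disk that is a Legendrian immersion near $\partial D$. Trivialize $TD$, and symplectically trivialize $f^*\eta$. Along $\partial D$ the differential $df$ is then a loop of bases of Lagrangian planes in $\C^2$. Write $m(f)$ for the winding number of its complex determinant.

The space of such bases deformation retracts to $U(2)$. Hence $m(f)=0$ exactly when $df$ extends from the boundary to a monomorphism $TD\to f^*\eta$ with Lagrangian image. The $h$--principle for Legendrian immersions therefore takes the following form.

\begin{theorem}[Gromov, Duchamp; see {\cite[\S16.1]{EM}}]\label{immersion}
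If $m(f)=0$, then some Legendrian immersion $D\to V$ agrees with $f$ near $\partial D$.
\end{theorem}

The second fact is \emph{general position}: the double points of a Legendrian immersion of a closed surface in $V$ can be removed by a small Legendrian perturbation supported near them. Indeed, each sheet is locally the zero section of a $1$--jet space. Replacing it by the $1$--jet of a small compactly supported function moves a given point in any normal direction. Since $2+2<5$, Sard's theorem applies.

The third is the \emph{neighborhood theorem} \cite[Theorem~2.5.8]{Geiges} in relative form. A Legendrian embedding $S^2\to V$ extends to a contact embedding of a neighborhood of the zero section in $J^1S^2$. If such an extension is already given near a closed set $E\subset S^2$, it can be kept near $E$. The usual proof gives this: choose the contact form, the Lagrangian complement and the tubular neighborhood to be the given ones near $E$, and the vector field in Gray's argument vanishes there.

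\section{Contact embeddings}\label{embeddings}

In the first subsection we realize one surgery in a model, and in the second we find a copy of the model around each component of a link. The third subsection proves the theorems.

\subsection{Surgery in a model}
Write
\[
J^1S^2=\{(q,p,z)\in\R^3\times\R^3\times\R : |q|=1,\ q\cdot p=0\},\qquad \alpha=dz-p\cdot dq .
\]
We identify $J$ with $\{q_3=p_3=0\}$ by setting $q=(\cos\theta,\sin\theta,0)$ and $p=y(-\sin\theta,\cos\theta,0)$. The zero section of $J$ is the equator $E$ of the zero section $S^2$.

\begin{lemma}\label{local}
Fix a sign and a neighborhood $U$ of $S^2$ in $J^1S^2$. There are a standard neighborhood $N\subset J\cap U$ of $E$ and a solid torus $N'\subset U$ such that $(J\setminus N)\cup N'$ is a contact submanifold of $J^1S^2$, and replacing $N$ by $N'$ is contact surgery on $E$ with the given sign.
\end{lemma}

\begin{proof}
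The contactomorphisms $(q,p,z)\mapsto(q,cp,cz)$, $c>0$, preserve $J$ and shrink any compact set into $U$. So we may take $U=J^1S^2$.

\smallskip
{\bf Step 1 (a twist).} Put $r=|p|$. Choose a smooth function $g(r)$ equal to $\pm\pi$ near $0$ and to $0$ for $r\ge1$, and let $h(r)=-\int_r^1 sg'(s)\,ds$. Define
\[
\tau(q,p,z)=\Bigl(q\cos g+\frac pr\sin g,\ \ p\cos g-rq\sin g,\ \ z+h\Bigr).
\]
Near $p=0$ this is $(-q,-p,z+h(0))$, so it is smooth. Replacing $g$ by $-g$ gives its inverse. One computes $\tau^*(p\cdot dq)=p\cdot dq+r\,dg$, and $dh=r\,dg$, so $\tau^*\alpha=\alpha$.

The map $\tau$ is the identity where $|p|\ge1$. It preserves $J$, on which
\begin{equation}\label{twist}
\tau(\theta,y,z)=\bigl(\theta+\gamma(y),\ y,\ z+h(|y|)\bigr).
\end{equation}
Here $\gamma(y)\in\R/2\pi\Z$ equals $g(y)$ for $y\ge0$ and $-g(-y)$ for $y\le0$. As $y$ crosses $[-1,1]$, it goes once around the circle, in a direction determined by the sign of $g(0)$.

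\smallskip
{\bf Step 2 (a push).} Choose a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ for $z\le0$, $\chi=1$ for $z\ge3$, and $|\chi'|\le\frac12$. With $e_3=(0,0,1)$, define
\[
\sigma(q,p,z)=\bigl(q,\ \ (1+\chi'(z)q_3)\,p+\chi(z)(e_3-q_3q),\ \ z+\chi(z)q_3\bigr).
\]
Since $1+\chi'q_3>0$, this is a diffeomorphism, and $\sigma^*\alpha=(1+\chi'q_3)\,\alpha$. It is the identity where $z\le0$.

Let $x=(q,p,z)\in J$. Then $\sigma^{-1}(x)=(q,\,p-\chi(z)e_3,\,z)$, and $p$ is orthogonal to $e_3$. Hence
\begin{equation}\label{push}
\tau \text{ fixes } \sigma^{-1}(x)\quad\text{if } |y|\ge1 \text{ or } z\ge3 .
\end{equation}

\smallskip
{\bf Step 3 (their commutator).} Consider the contactomorphism
\[
\Psi=\tau\,\sigma\,\tau^{-1}\sigma^{-1}.
\]
We claim that $\Psi(J)$ is the required submanifold. Let $x\in J$. If $z\le-\max|h|$, then $\sigma^{-1}$ and $\sigma$ both act trivially in this composition, so $\Psi(x)=x$. By \eqref{push}, $\Psi(x)=\tau(x)$ if $z\ge3$, and $\Psi(x)=\tau(x)=x$ if $|y|\ge1$.

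For large $R$ let $N=N_R$, and consider the solid torus
\[
T=\Bigl\{-\sqrt{R^2-y^2}\le z\le\sqrt{R^2-y^2}-h(|y|)\Bigr\}\subset J .
\]
We have just seen that $\Psi$ is given by \eqref{twist} on and above the upper half of $\partial T$, and is the identity on the rest of $J\setminus\operatorname{int}T$. So it maps $J\setminus\operatorname{int}T$ onto $J\setminus\operatorname{int}N$, and
\[
\Psi(J)=(J\setminus N)\cup N',\qquad N'=\Psi(T).
\]
The solid torus $N'$ is tight because $T\subset J$ is. Its meridian is the image of the curve $\{\theta=0\}$ in $\partial T$. By \eqref{twist} this image follows $\mu$, except that it makes one full turn in $\theta$ on the upper half of $\partial N$. It is therefore $\mu\pm\lambda$, and the two choices of $g(0)$ give the two signs.
\end{proof}

\subsection{Legendrian spheres with prescribed equators}
Let $(W,\eta)$, $a$ and $n$ be as in Theorem~\ref{general}. The standard $S^3\subset S^5$ misses a point, so it lies in the standard contact $\R^5$ and can be scaled into any Darboux ball. Fix such a copy $S\subset W$ of $(S^3,\xi_{std})$, in a ball disjoint from the image of $a$.

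\begin{lemma}\label{spheres}
Let $L_1\cup\dots\cup L_k\subset S$ be a Legendrian link with each $\rot(L_i)$ a multiple of $n$. There are a neighborhood $U$ of $S^2$ in $J^1S^2$ and contact embeddings $F_i\colon U\to W$, with disjoint images, such that $F_i(E)=L_i$ and $F_i^{-1}(S)=J\cap U$.
\end{lemma}

\begin{proof}
We define $F_i$ first near $E$, then on $S^2$, and finally near $S^2$.

\smallskip
{\bf Step 1 (the equator).} Choose a contact form $\alpha_0$ on $S$ that equals $dz-y\,d\theta$ in standard neighborhoods of the $L_i$. The normal bundle of $S$ is trivial. So $S$ has a neighborhood $S\times B$ on which $\eta=\ker(\alpha_0-v\,du)$, where $B$ is a small disk about the origin of the $(u,v)$--plane \cite[Theorem~2.5.15]{Geiges}. Near $L_i$ this form is
\[
dz-y\,d\theta-v\,du .
\]
The same expression gives $\alpha$ near $E$, if we use longitude $\theta$ and height $u=q_3$ as coordinates on $S^2$, with dual coordinates $y$ and $v$. In these coordinates $J=\{u=v=0\}$. Matching coordinates defines $F_i$ near $E$, with the required properties there.

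\smallskip
{\bf Step 2 (the caps).} For small $\delta>0$ let $D$ be the cap $\{u\ge\delta\}\subset S^2$. Near $\partial D$ the map $F_i|_{S^2}$ takes values in $S\times I$, where $I=\{u>0,\ v=0\}\subset B$. This set is simply connected, so the map extends to $f\colon D\to S\times I\subset W\setminus S$.

Over $S\times I$ we have $\eta=\xi_{std}\oplus\C$. Along $\partial D$ the basis $\partial_\theta,\partial_u$ is sent to $(\dot L_i,0)$, $(0,1)$. Changing to any other basis of $TD$ multiplies the determinant by a nonzero real number, so $m(f)=\pm\rot(L_i)$.

Now tube $f$ to the sphere $a$, along an arc in the connected manifold $W\setminus S$. This changes $m(f)$ by $n$ or $-n$, according to the orientation given to $a$. Repeating, we arrange that $m(f)=0$. Theorem~\ref{immersion}, applied in $V=W\setminus S$, then gives a Legendrian immersion of $D$ that misses $S$ and agrees with $F_i$ near $\partial D$. The cap $\{u\le-\delta\}$ is treated in the same way.

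\smallskip
{\bf Step 3 (the neighborhoods).} We now have $k$ immersed Legendrian spheres that meet $S$ only along their equators. No double point lies on $S$, because the equators are embedded and disjoint. By general position we make the spheres embedded and disjoint, without changing them near the equators or creating intersections with $S$.

The relative neighborhood theorem extends each $F_i$ to a neighborhood $U$ of $S^2$, and the images are disjoint if $U$ is small. The sets $F_i^{-1}(S)$ and $J$ coincide near $E$. Both are closed and miss $S^2\setminus E$, so they coincide in $U$ once $U$ is small enough.
\end{proof}

\subsection{Contact embeddings in the twisted $S^3$--bundle over $S^2$}

\begin{proof}[Proof of Theorem~\ref{general}]
Place the surgery link in $S$ and apply Lemma~\ref{spheres}, taking $U$ to be a tubular neighborhood of $S^2$. For each $i$, Lemma~\ref{local} gives solid tori $N_i,N_i'\subset U$ realizing the surgery prescribed on $L_i$. Then
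\[
\Bigl(S\setminus\bigcup_i F_i(N_i)\Bigr)\cup\bigcup_iF_i(N_i')
\]
is a contact submanifold of $W$ contactomorphic to $(M,\xi)$. Since $H_3(U)=0$, it is homologous to $S$ and hence to zero. The Euler class of its normal bundle is the restriction of its Poincar\'e dual, so that bundle is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{DG} and~\ref{general}, it suffices to find a Stein fillable structure on the twisted bundle whose Chern class takes the value $-1$ on a sphere. Consider
\[
\Sigma=\bigl\{([s:t],[\bar s:\bar t:0])\bigr\}\subset Z=\CP^1\times\CP^2 .
\]
This sphere is the graph of an antiholomorphic embedding, so it is totally real. Also $\langle c_1(Z),\Sigma\rangle=2-3=-1$.

The squared distance $\rho$ to a totally real submanifold is strictly plurisubharmonic near it, so $\{\rho\le\varepsilon\}$ is a Stein domain for small $\varepsilon$; see \cite[Chapters~2 and~5]{CE}. Let $(W,\eta)$ be its contact boundary. Then $W$ is the sphere bundle of the rank $4$ normal bundle $\nu$ of $\Sigma$. It is the twisted bundle, because $w_2(\nu)=w_2(TZ|_\Sigma)$ is the reduction of $-1$ modulo $2$.

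A section $a$ of $W\to\Sigma$ is homotopic to $\Sigma$ in $Z$, and $TZ|_W=\eta\oplus\C$. Hence $\langle c_1(\eta),a\rangle=-1$.
\end{proof}

\section{Contact embeddings in $S^2\times S^3$}\label{last}

To use Theorem~\ref{general} with $n=2$ we need a parity refinement of Theorem~\ref{DG}. We obtain it by following the strategy of \cite{DG04,DGS} while keeping track of spin structures; compare also \cite{EKO}.

\begin{lemma}\label{even}
The link in Theorem~\ref{DG} can be chosen with even rotation numbers.
\end{lemma}

\begin{proof}
Consider contact $3$--manifolds equipped with a spin structure. Write $M\sim M'$ if $M'$ comes from a contact $(\pm1)$--surgery on a link in $M$ whose trace is a spin cobordism between them. This relation is symmetric, since the opposite surgeries on the Legendrian cores of the new solid tori undo the surgery, with the same trace \cite{DG01}. It is transitive, since Legendrian links can be isotoped off those solid tori.

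Perform $(+1)$--surgery on a Legendrian unknot with $\tb=-1$ and on its push-off, in a Darboux ball of $M$. Both smooth framings are $0$, so the trace is spin. The result is $M\#(S^3,\xi_1)$, where $\xi_1$ is overtwisted, and summing with $\xi_1$ raises the invariant $d_3$ by one \cite{DGS}. Overtwisted structures on $S^3$ are classified by $d_3\in\Z+\frac12$ \cite{Eliashberg}. So they are all equivalent to one another and to $\xi_{std}$.

Every closed oriented $3$--manifold is surgery on a link in $S^3$ with even framings \cite{Kaplan}. Turning the trace over gives a spin structure on $M$ and a framed link $K\subset M$ whose trace is a spin cobordism to $S^3$. Make $K$ Legendrian. Stabilizing a component lowers its contact framing by one. To raise the framing by one, pass to $M\#(S^3,\xi_1)$ and sum the component with the boundary of an overtwisted disk in the new summand. We may thus assume that the surgery on $K$ is a contact $(-1)$--surgery. After one more sum with $\xi_1$ its result is an overtwisted $S^3$.

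Therefore $(S^3,\xi_{std})\sim(M,\xi)$. The smooth framings $\tb\pm1$ of the resulting diagram are even, and $\tb+\rot$ is always odd, so the rotation numbers are even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
If $c_1(\eta)$ is twice a generator, then Lemma~\ref{even} and Theorem~\ref{general} give the embeddings. The converse is the argument of \cite{EL}. The class $c_1(\eta)$ is even because $S^2\times S^3$ is spin, and $c_1(\xi)=e^*c_1(\eta)$ for an embedding $e$ with trivial normal bundle. Now take $\xi$ on $S^1\times S^2$ with $c_1(\xi)$ twice a generator.

For a Stein fillable example, repeat the proof of Theorem~\ref{main} with $\Sigma=\{(w,w,\bar w)\}\subset(\CP^1)^3$. The Chern number is now $2+2-2=2$, so $\nu$ is trivial.

For the last assertion we again follow \cite{EL}. Each homotopy class of almost contact structures contains exactly one overtwisted structure up to isotopy \cite{BEM}. On $S^2\times S^3$ such a class is determined by its orientation and its Chern class \cite[\S8.1]{Geiges}. Reflections of the two factors act transitively on the four choices of an orientation and a sign of $c_1$.
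\end{proof}

\begin{thebibliography}{99}

\bibitem{Avdek} R.~Avdek, \emph{Stabilization of divisors in high-dimensional contact manifolds}, preprint.

\bibitem{BEM} M.~S.~Borman, Y.~Eliashberg and E.~Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015), 281--361.

\bibitem{CM} R.~Casals and E.~Murphy, \emph{Contact topology from the loose viewpoint}, Proceedings of the G\"okova Geometry-Topology Conference 2015.

\bibitem{CMP} R.~Casals, E.~Murphy and F.~Presas, \emph{Geometric criteria for overtwistedness}, J. Amer. Math. Soc. 32 (2019), 563--604.

\bibitem{CPP} R.~Casals, D.~M.~Pancholi and F.~Presas, \emph{The Legendrian Whitney trick}, Geom. Topol. 25 (2021), 3229--3256.

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc., 2012.

\bibitem{DG01} F.~Ding and H.~Geiges, \emph{Symplectic fillability of tight contact structures on torus bundles}, Algebr. Geom. Topol. 1 (2001), 153--172.

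\bibitem{DG04} F.~Ding and H.~Geiges, \emph{A Legendrian surgery presentation of contact $3$--manifolds}, Math. Proc. Cambridge Philos. Soc. 136 (2004), 583--598.

\bibitem{DGS} F.~Ding, H.~Geiges and A.~I.~Stipsicz, \emph{Surgery diagrams for contact $3$--manifolds}, Turkish J. Math. 28 (2004), 41--74.

\bibitem{Eliashberg} Y.~Eliashberg, \emph{Classification of overtwisted contact structures on $3$--manifolds}, Invent. Math. 98 (1989), 623--637.

\bibitem{EM} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$--principle}, Amer. Math. Soc., 2002.

\bibitem{EF} J.~B.~Etnyre and R.~Furukawa, \emph{Braided embeddings of contact $3$--manifolds in the standard contact $5$--sphere}, J. Topol. 10 (2017), 412--446.

\bibitem{EKO} J.~B.~Etnyre, M.~Kegel and S.~Onaran, \emph{Contact surgery numbers}, arXiv:2201.00157.

\bibitem{EL} J.~B.~Etnyre and Y.~Lekili, \emph{Embedding all contact $3$--manifolds in a fixed contact $5$--manifold}, arXiv:1712.09642.

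\bibitem{Geiges} H.~Geiges, \emph{An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem{Gromov} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Hirsch} M.~W.~Hirsch, \emph{The imbedding of bounding manifolds in euclidean space}, Ann. of Math. 74 (1961), 494--497.

\bibitem{HH} K.~Honda and Y.~Huang, \emph{Convex hypersurface theory in contact topology}, arXiv:1907.06025.

\bibitem{Kaplan} S.~J.~Kaplan, \emph{Constructing framed $4$--manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. 254 (1979), 237--263.

\bibitem{Kasuya} N.~Kasuya, \emph{An obstruction for co-dimension two contact embeddings in the odd dimensional Euclidean spaces}, J. Math. Soc. Japan 68 (2016), 737--743.

\bibitem{Lazarev} O.~Lazarev, \emph{Maximal contact and symplectic structures}, arXiv:1810.11728.

\bibitem{PP} D.~M.~Pancholi and S.~Pandit, \emph{Iso-contact embeddings of manifolds in co-dimension $2$}, arXiv:1808.04059.

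\bibitem{Saha} K.~Saha, \emph{On open book embedding of contact manifolds in the standard contact sphere}, arXiv:1811.07333.

\bibitem{TA} I.~O.~Taspinar and M.~F.~Arikan, \emph{Compatible relative open books on relative contact pairs via generalized square bridge diagrams}, arXiv:2303.08603.

\end{thebibliography}

\end{document}
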